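\documentclass[aps,pre,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Corrections of all orders to the effective potential\\ of the perceptron near jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the sum of all corrections to the TAP free energy of the spherical perceptron with hard constraints. Earlier work argued that the third order of the Plefka expansion, and presumably every higher order, vanishes at jamming. We use no expansion. We prove that the exact potential, a Legendre transform with positive spherical multiplier, differs from the TAP expression by $O(N^{3/4})$, up to logarithms, whenever the effective number of contacts is at most the dimension $N$. The bound holds for all mean positions simultaneously and deteriorates only logarithmically as the gaps close. It also determines the relation between forces and gaps. At negative margin, where the model is nonconvex, we prove that the TAP entropy bounds the entropy of every pure state. Near jamming it is attained by nearby solutions, with an error per degree of freedom that tends to zero as a TAP stationary point becomes jammed and isostatic. Finally, all odd orders beyond the first vanish identically, while the total correction at finite $N$ does not vanish at jamming.
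\end{abstract}

\maketitle

\section{Introduction}

A hard-sphere glass has no energy landscape, and its rigidity is entropic. Brito and Wyart \cite{BW} argued that close to jamming its free energy is a sum of logarithms of the mean gaps, so that each contact carries a force inversely proportional to its gap. Their argument uses isostaticity, the equality between the numbers of contacts and of degrees of freedom. Away from jamming many-body terms appear \cite{PPPRS}, and one would like to know how large they are.

The spherical perceptron is the simplest model in which to ask this question \cite{FP,FPSUZ}. A configuration is a point $x\in\mathbb R^N$ with $|x|^2=N$. There are $M=\alpha N$ gaps,
\begin{equation}
h_\mu(x)=A_\mu\cdot x-\sigma ,\qquad A_\mu=\xi^\mu/\sqrt N ,
\end{equation}
where the patterns $\xi^\mu$ have independent standard Gaussian components. We write $A$ for the matrix with rows $A_\mu$. The solution set $\Omega$ consists of the configurations with no negative gap, and it disappears at the jamming transition. For $\sigma\ge0$ the problem is convex. For $\sigma<0$ it is not, and replica theory places it in the universality class of high-dimensional spheres.

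Altieri, Franz and Parisi \cite{AFP} obtained a Thouless--Anderson--Palmer (TAP) potential \cite{TAP} for this model from the first two orders of a Plefka expansion \cite{Plefka,GY}, and recovered the logarithmic interaction from it. Altieri \cite{Altieri} then studied the third order. She argued that it vanishes at jamming, for both the potential and the forces, and proposed that isostaticity makes all higher orders vanish too. Resummations of such expansions have since been developed \cite{Maillard,Kuhn}. They proceed order by order. They give no remainder bound that is uniform as the gaps close, or that applies at positions correlated with the patterns, as the TAP solutions are.

Rigorous work has mostly concerned global quantities. Gardner's formula for $\sigma\ge0$ was proved in Ref.~\cite{ST}. Variational formulas for the free energy of nonconvex perceptrons were proved recently (see Refs.~\cite{OAI1,CM} and the references in the latter). At $\sigma=-1$, isostaticity and the critical exponents are now established for the approach to jamming from the unsatisfiable side \cite{OAI2}. These results do not describe the potential as a function of position. For $p$-spin models such a description is given by the generalized TAP theory of Subag and of Chen, Panchenko and Subag \cite{Subag,CPS}. We borrow their idea of using many nearly orthogonal replicas to get estimates that are uniform in the position. Their theorems require a Gaussian Hamiltonian and do not cover hard constraints.

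This paper has three aims: i) to bound the whole difference between the exact and the TAP potential, uniformly in the position and up to jamming; ii) to do the same for the forces; iii) to compare the TAP potential with the true entropy of states on the sphere when $\sigma<0$. To our knowledge none of these bounds was available. No replica ansatz enters the proofs.

In Section II we define the two potentials, and in Section III we bound their difference. Section IV deals with the forces and Section V with the nonconvex states. The longer proofs are in the Appendices. Throughout, $N$ is large enough, and $C,c$ denote positive constants that depend only on $\alpha$ (and also on $\sigma$ in Section V and Appendix D).

\section{Exact and TAP free energies in the SAT phase}

Let $m$ be a mean position, and put
\[
q=|m|^2/N<1,\qquad \Delta=1-q,\qquad h_\mu=h_\mu(m)>0 .
\]
The displacement $y=x-m$ must lie in the convex cage
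\[
K(h)=\{y\in\mathbb R^N:\ h_\mu+A_\mu\cdot y\ge0\ \text{for all }\mu\}.
\]
As in Refs.~\cite{AFP,Altieri}, a field $u$ fixes the mean position and a multiplier $\lambda$ imposes the spherical constraint:
\begin{equation}
\Psi(h,\lambda)=\min_u\log\int_{K(h)}\!dy\;e^{u\cdot y-\lambda|y|^2/2},
\qquad
S(h,\Delta)=\inf_{\lambda>0}\Big[\Psi(h,\lambda)+\frac{\lambda N\Delta}{2}\Big].
\label{eq:S}
\end{equation}
The exact effective potential is $-S(h(m),1-q)$. It is convenient to let $h\in(0,\infty)^M$ and $\Delta>0$ vary freely.

The minimum over $u$ is attained because $0$ is interior to $K(h)$. At the minimizer, the normalized integrand is a log-concave density $\rho_\lambda$ with mean zero. Write $\Ent\rho=-\int\rho\log\rho$. By convex duality, $S$ is the supremum of $\Ent\rho$ over centered densities on $K(h)$ with $\langle|y|^2\rangle\le N\Delta$. The restriction $\lambda>0$ thus relaxes the spherical constraint to $\langle|x|^2\rangle\le N$. Section III shows when this makes no difference, and Section V returns to the sphere itself.

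The TAP potential is built from a one-dimensional problem. Let $\varphi$ be the standard Gaussian density and $H(x)=\int_x^\infty\varphi$. For $t>0$, define $a(t)$ and $I(t)$ by requiring that
\begin{equation}
\nu_t(\zeta)=\varphi(\zeta)\,e^{I(t)-a(t)\zeta}\,\theta(\zeta+t)
\label{eq:nu}
\end{equation}
be a probability density with mean zero, where $\theta$ is the step function. Equivalently,
\[
I(t)=\max_a\big[-a^2/2-\log H(a-t)\big]>0 .
\]
The second-order potential of Refs.~\cite{AFP,Altieri} can be written as
\[
-\frac N2\log\Delta+\sum_\mu\Big\{\min_{v}\Big[f_\mu v-\log H\Big(\frac{\sigma-v}{\sqrt\Delta}\Big)\Big]-f_\mu A_\mu\cdot m+\frac\Delta2f_\mu^2\Big\}.
\]
It is stationary in the forces at $f_\mu=a(t_\mu)/\sqrt\Delta$, where $t_\mu=h_\mu/\sqrt\Delta$. Up to a constant, its value there is $-s$, with
\begin{equation}
s(h,\Delta)=\frac N2\log(2\pi e\Delta)-\sum_\mu I(t_\mu).
\label{eq:s}
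\end{equation}

Put $\cG(t)=t\,a(t)$, and let $V(t)$ be the variance of $\nu_t$. Appendix A shows that $\cG$ decreases from $1$ to $0$ and that
\begin{equation}
-tI'(t)=\cG(t)=1-V(t),\qquad V(t)\le\min(1,t^2),\qquad 0\le t^2I''(t)\le C_0 ,
\label{eq:I}
\end{equation}
with an absolute constant $C_0\ge1$. As $t\to0$, $I(t)=-\log t-1+\frac12\log2\pi+O(t^2)$. This is the logarithmic interaction.

Two sums over the constraints will recur:
\begin{equation}
z=\frac1N\sum_\mu\cG(t_\mu),\qquad \ell=\frac1N\sum_\mu I(t_\mu).
\end{equation}
A constraint counts as one in $Nz$ if $h_\mu\ll\sqrt\Delta$, and as zero if $h_\mu\gg\sqrt\Delta$. So $z$ is the effective number of contacts per degree of freedom, and $z=1$ is isostaticity. The quantity $\ell$ grows only logarithmically as the gaps close.

By Eq.~(\ref{eq:I}), $\partial s/\partial\log\Delta=N(1-z)/2$, so $s$ is concave in $\log\Delta$. Define $s^*(h,\Delta)=\max_{\Delta'\le\Delta}s(h,\Delta')$. Then
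\begin{equation}
0\le s^*-s\le N(z-1)_+\,\ell .
\label{eq:star}
\end{equation}
Indeed, the maximizer $\Delta_0$ obeys $\frac N2\log(2\pi e\Delta_0)\ge s^*\ge s$, which gives $\log(\Delta/\Delta_0)\le2\ell$. The tangent bound at $\Delta$ then gives Eq.~(\ref{eq:star}).

\section{Corrections of all orders to the effective potential}

Errors will be measured in units of
\[
\cE=N^{3/4}(\log N+\ell).
\]

\begin{theorem}\label{th:main}
With probability at least $1-2e^{-N}$ over the patterns, simultaneously for all $h\in(0,\infty)^M$ and all $\Delta>0$,
\begin{equation}
-CN^{3/4}\log N\le S(h,\Delta)-s^*(h,\Delta)\le C\cE .
\end{equation}
In particular,
\begin{equation}
|S-s|\le C\cE+N(z-1)_+\,\ell .
\label{eq:main}
\end{equation}
\end{theorem}

The difference $S-s$ contains every order of the expansion beyond the second, and any nonperturbative term. For $z\le1$ it is subextensive as long as $\ell=o(N^{1/4})$. Gaps as small as $\sqrt\Delta\,e^{-N^{1/5}}$ are allowed, so the jamming and thermodynamic limits may be taken together. Since the theorem holds for all $h$ at once, $m$ may depend on the patterns in any way.

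The proof combines three statements. Call a centered density \emph{$\varepsilon$-pure at scale $\Delta$} if two independent samples $y,y'$ satisfy
\begin{equation}
\langle|y|^2\rangle\le N\Delta,\qquad
\langle(y\cdot y')^2\rangle\le(\varepsilon N\Delta)^2,\qquad
\langle(|y|^2-N\Delta)^2\rangle\le(\varepsilon N\Delta)^2 .
\label{eq:pure}
\end{equation}
This is the usual requirement that overlaps concentrate within a state. From now on $\tau=N^{-1/4}$.

\begin{proposition}\label{pr:low}
With probability at least $1-e^{-N}$, $S(h,\Delta)\ge s(h,\Delta)-CN^{3/4}\log N$ for all $h$ and $\Delta$.
\end{proposition}

\begin{proposition}\label{pr:up}
With probability at least $1-e^{-N}$, the following holds for all $h$, $\Delta$ and $\varepsilon\in[1/N,1]$. Every density $\rho$ on $K(h)$ that is $\varepsilon$-pure at scale $\Delta$ satisfies
\[
\Ent\rho\le s(h,\Delta)+CN\varepsilon^{2/3}\big[\log(2/\varepsilon)+\ell\big].
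\]
\end{proposition}

These are proved in Appendices B and C. The third statement says that a pure density nearly attains $S$.

\begin{lemma}\label{le:pure}
On the event of Proposition~\ref{pr:low}, for all $h,\Delta$ there are $\Delta_1\le\Delta$ and $\lambda\ge\tau/\Delta_1$ such that $\rho_\lambda$ has $\langle|y|^2\rangle=N\Delta_1$ and $\Ent\rho_\lambda\ge S(h,\Delta)-2\tau N(1+\ell)$. This density is $2N^{-3/8}$-pure at scale $\Delta_1$.
\end{lemma}

\begin{proof}
The function $S(h,\Delta')$ is concave in $\Delta'$ and at most $\frac N2\log(2\pi e\Delta')$. Hence $S(h,\Delta')-\frac{\tau N}2\log\Delta'$ has a maximizer $\Delta_1$ in $(0,\Delta]$. Write the left derivative of $S(h,\cdot)$ at $\Delta_1$ as $N\lambda/2$. Maximality gives $\lambda\ge\tau/\Delta_1$. By Legendre duality, this $\lambda$ attains the infimum in Eq.~(\ref{eq:S}) at $\Delta_1$. Thus $\langle|y|^2\rangle=N\Delta_1$ and $\Ent\rho_\lambda=S(h,\Delta_1)$.

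With $r=\log(\Delta/\Delta_1)$ we have
\[
S(h,\Delta)-\frac{\tau Nr}2\le S(h,\Delta_1)\le\frac N2\log(2\pi e\Delta)-\frac{Nr}2 .
\]
Proposition~\ref{pr:low} gives $S(h,\Delta)\ge\frac N2\log(2\pi e\Delta)-N(1+\ell)$. Therefore $r\le4(1+\ell)$, and the entropy bound follows. Finally, the Brascamp--Lieb inequality, (L1) in Appendix A, bounds both $\langle(y\cdot y')^2\rangle$ and $\Var|y|^2$ by $4N\Delta_1/\lambda\le4N\Delta_1^2/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $S$ increases with $\Delta$, Proposition~\ref{pr:low} gives the lower bound. For the upper bound, apply Proposition~\ref{pr:up} at scale $\Delta_1$ to the density of Lemma~\ref{le:pure}. Then use $s(h,\Delta_1)\le s^*(h,\Delta)$ and the fact that $\ell$ increases with $\Delta$. Equation~(\ref{eq:main}) follows from Eq.~(\ref{eq:star}).
\end{proof}

The restriction $\lambda>0$ is immaterial when $1-z\ge C(\cE/N)^{1/2}$ with $C$ large. To see this, note that $|\partial z/\partial\log\Delta|$ is bounded, by Eq.~(\ref{eq:I}). Increasing $\log\Delta$ by a small multiple of $1-z$ therefore raises $s$ by $cN(1-z)^2$, and by the theorem it strictly raises $S$. The infimum in Eq.~(\ref{eq:S}) is then not approached as $\lambda\to0$. By convexity it is the minimum over all real $\lambda$.

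We can also say exactly what happens at third order. Introduce the Plefka parameter $\eta$ as in Ref.~\cite{Altieri}, with multipliers $v_\mu$ and $b$ for the first two moments of the forces. Shift $x=m+y$, $\tilde u=u-\lambda m$ and $w=v+\eta h(m)$. Apart from the linear term $-\eta f\cdot h(m)$, the potential then depends on $\eta$ and $\tilde u$ only through
\[
\int dy\;e^{\tilde u\cdot y-\lambda|y|^2/2}\prod_\mu H\Big(-\frac{w_\mu+\eta A_\mu\cdot y}{\sqrt b}\Big).
\]
This integral is invariant under $(\eta,\tilde u)\to(-\eta,-\tilde u)$, and the expansion starts from $\eta=0$, $\tilde u=0$. Hence \emph{every odd order beyond the first vanishes identically}, for all $N$ and $q$. The vanishing of the third order is a symmetry and needs neither jamming nor isostaticity.

The total correction, on the other hand, is not zero at jamming. Keep a fixed set of $k<N$ constraints, with Gram matrix $G_{\mu\nu}=A_\mu\cdot A_\nu$, and let their gaps tend to zero at fixed $N$ and $\Delta$. Use as coordinates these $k$ gaps and the component of $y$ orthogonal to the $A_\mu$. By subadditivity of entropy, the limiting optimum consists of independent exponential gaps and an isotropic Gaussian in the other $N-k$ directions. Thus
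\[
S=\sum_\mu(1+\log h_\mu)-\frac12\log\det G+\frac{N-k}2\log\frac{2\pi eN\Delta}{N-k}+o(1),
\]
and
\begin{equation}
S-s\longrightarrow-\frac12\log\det G-\frac{N-k}2\log\Big(1-\frac kN\Big)-\frac k2 .
\label{eq:det}
\end{equation}
Now $\det G$ is distributed as a product of independent variables $\chi^2_{N-j}/N$, $0\le j<k$, and $\Var\log\chi_n^2=2/n+O(n^{-2})$. The variance of Eq.~(\ref{eq:det}) therefore tends to $-\frac12\log(1-z)$ if $k/N\to z<1$. It grows as $\frac12\log N$ if $k=N-1$. (A variance of the first form also governs free energy fluctuations in symmetric perceptrons \cite{DGHL}.) The proposal of Ref.~\cite{Altieri} must thus be understood per degree of freedom.

\section{Exact and TAP forces near jamming}

The exact generalized forces are $F_\mu=\partial S/\partial h_\mu$. By Pr\'ekopa's theorem, $S$ is an infimum of concave functions of $h$ and so is concave. Where it is not differentiable, $F$ may be any supergradient. We begin with an inequality that holds for every choice of patterns.

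\begin{lemma}\label{le:lip}
If $h\le h'$ componentwise, then
\begin{equation}
0\le\Psi(h',\lambda)-\Psi(h,\lambda)\le\sum_\mu\log(h'_\mu/h_\mu),
\label{eq:log}
\end{equation}
and the same holds for $S$. In particular $0\le F_\mu\le1/h_\mu$. Moreover, $\Psi(h,1)$ is a Lipschitz function of $\xi\in\mathbb R^{M\times N}$, with a constant $L$ obeying $L^2\le e^2N^{-1}\sum_\mu h_\mu^{-2}$.
\end{lemma}

\begin{proof}
Suppose first that the rows $A_\mu$ are nonzero and pairwise nonparallel. Then $\Psi$ is continuously differentiable, and it may be differentiated at fixed $u$. Under $\rho_\lambda$, the gap $g=h_\mu+A_\mu\cdot y$ has a log-concave density on $[0,\infty)$ with mean $h_\mu$. The value of this density at $0$, which we write $\langle\delta(g)\rangle$, is $\partial\Psi/\partial h_\mu$. It is at most $1/h_\mu$ by (L3) of Appendix A. Integration gives Eq.~(\ref{eq:log}).

Now take $\lambda=1$. For a unit vector $\omega$, put $\chi=\omega\cdot y$. The derivative of $\Psi$ with respect to $A_\mu$ along $\omega$ is $\langle\delta(g)\chi\rangle$. Applying (L3) to the density tilted by $e^\chi$, and then (L1), we get
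\[
\langle\delta(g)e^\chi\rangle\,\langle ge^\chi\rangle\le\langle e^\chi\rangle^2\le e .
\]
We have $\langle\chi\rangle=0$, $\Var\chi\le1$ and $\Var g\le h_\mu^2$, so $|\langle g\chi\rangle|\le h_\mu$. Jensen's inequality with weight $g/h_\mu$ gives $\langle ge^\chi\rangle\ge h_\mu/e$. Since $\chi\le e^{\chi-1}$, it follows that $\langle\delta(g)\chi\rangle\le e/h_\mu$. Thus $|\nabla_{A_\mu}\Psi|\le e/h_\mu$, which gives the bound on $L$.

The excluded matrices form a set of codimension at least two, and $\Psi$ is continuous in $A$. Both bounds therefore extend to all $A$.
\end{proof}

The Brito--Wyart force $1/h_\mu$ is thus an upper bound at any distance from jamming. The next result shows how nearly it is attained.

\begin{corollary}\label{co:force}
On the event of Theorem~\ref{th:main}, for all $h$ and $\Delta$,
\begin{equation}
\frac1N\sum_\mu\Big[h_\mu F_\mu-\cG\Big(\frac{h_\mu}{\sqrt\Delta}\Big)\Big]^2\le C\Big[\frac{\cE}N+(z-1)_+\,\ell\Big].
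\end{equation}
\end{corollary}

\begin{proof}
Put $D_\mu=\cG(t_\mu)-h_\mu F_\mu\in[-1,1]$, $r_\mu=D_\mu/(4C_0)$ and $h'_\mu=(1+r_\mu)h_\mu$. Concavity and Eq.~(\ref{eq:I}) give, respectively,
\[
S(h',\Delta)\le S(h,\Delta)+\sum_\mu h_\mu F_\mu r_\mu,\qquad
s(h',\Delta)\ge s(h,\Delta)+\sum_\mu\big[\cG(t_\mu)r_\mu-2C_0r_\mu^2\big].
\]
Proposition~\ref{pr:low} at $h'$ then yields $\sum_\mu D_\mu^2/(8C_0)\le S(h,\Delta)-s(h,\Delta)+C\cE$. Now use Eq.~(\ref{eq:main}).
\end{proof}

The subleading terms of the force follow from $\cG$. With $\beta=a-t$, the scaled gap $g=\zeta+t$ has density proportional to $e^{-\beta g-g^2/2}$ under $\nu_t$. For large $\beta$ this gives $t=\beta^{-1}-2\beta^{-3}+O(\beta^{-5})$ and $V=\beta^{-2}-6\beta^{-4}+O(\beta^{-6})$. Hence
\begin{equation}
\cG(t)=1-t^2+2t^4+O(t^6).
\end{equation}
The implicit force--gap equation of Ref.~\cite{Altieri} defines the same function. The explicit series given there, $1+t^2-2t^4$, has the opposite signs, because it uses $\beta=1/t$ beyond leading order.

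\section{Nonconvex states and scaling behavior}

Let $p=N^{-1}\sum_\mu f_\mu$ be the TAP pressure. At a stationary point of $m\mapsto s(h(m),1-q)$, the radial derivative gives $z+\sigma p-q(1-z)/\Delta=0$, that is,
\begin{equation}
z=q-\sigma p\Delta .
\label{eq:virial}
\end{equation}
For $\sigma\ge0$ every stationary point has $z<1$, and the last term of Eq.~(\ref{eq:main}) is absent. For $\sigma<0$ and large pressure one has $z>1$. In that case the relaxation in Eq.~(\ref{eq:S}) matters, and we must compare $s$ with entropies on the sphere.

By a \emph{state} we mean a probability density $\varrho$ on $\Omega$, with respect to the surface area $|\cdot|$. Its mean $m$ determines $h$ and $\Delta$. We call it $\varepsilon$-pure if $y=x-m$ satisfies Eq.~(\ref{eq:pure}). Define
\begin{equation}
\Omega(m)=\big\{x\in\Omega:\ |x-m|\le4\sqrt{N\Delta}\big\},\qquad
\delta=\Delta\Big(1+\frac1N\sum_\mu\frac1{h_\mu}\Big).
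\end{equation}

\begin{theorem}\label{th:sphere}
Let $\sigma<0$. With probability at least $1-e^{-cN}$, both statements below hold.

(a) Every state satisfies $\Ent\varrho\le s^*(h,\Delta)+C\cE+\log(2\sqrt N/\Delta)$. If it is $\varepsilon$-pure with $1/N\le\varepsilon\le1/4$, then
\[
\Ent\varrho\le s(h,\Delta)+CN\varepsilon^{2/3}\big[\log(2/\varepsilon)+\ell\big]+\log(2\sqrt N/\Delta).
\]

(b) Every $m$ with $q<1$, positive gaps and $\delta\le c$ satisfies
\[
\log|\Omega(m)|\ge s^*(h,\Delta)-CN\delta-C\cE .
\]
\end{theorem}

The proof is in Appendix D. Call a sequence of states \emph{locally dominant} if $\Ent\varrho\ge\log|\Omega(m)|-o(N)$. This includes all equilibrium states, meaning those whose entropy is within $o(N)$ of $\log|\Omega|$. It also includes metastable states that carry the entropy of their own neighborhood. Combining (a) and (b) gives the following.

\begin{corollary}\label{co:state}
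On the events of Theorem~\ref{th:sphere}, let $N\to\infty$ along locally dominant $\varepsilon$-pure states with $\varepsilon\to0$, $\ell=O(1)$, $\log(1/\Delta)=o(N)$ and $\delta\le c$. Then
\begin{equation}
-C\delta-o(1)\le\frac{\Ent\varrho-s(h(m),1-q)}N\le o(1).
\end{equation}
\end{corollary}

The parameter $\delta$ is controlled by the distance from isostaticity. Indeed, Eq.~(\ref{eq:I}) gives $1/h_\mu-f_\mu=V(t_\mu)/h_\mu\le\Delta^{-1/2}$, so $\delta\le p\Delta+(1+\alpha)\sqrt\Delta$. At a TAP stationary point, Eq.~(\ref{eq:virial}) turns this into
\begin{equation}
\delta\le\frac{z-q}{|\sigma|}+(1+\alpha)\sqrt{1-q}.
\label{eq:delta}
\end{equation}
For such states, the total correction to the TAP entropy per degree of freedom vanishes when $q\to1$ and $z\to1$. This is the link between isostaticity and the absence of corrections that Ref.~\cite{Altieri} proposed.

Replica theory predicts $1-q\sim p^{-\kappa}$, with $\kappa\simeq1.416$, for equilibrium states near jamming \cite{FPSUZ}. We do not prove this scaling. If it is accepted, Corollary~\ref{co:state} bounds the total correction per degree of freedom by $O(p^{1-\kappa})$.

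\section{Conclusions}

We have replaced the order-by-order study of the perceptron's effective potential with a bound on the entire remainder. Up to isostaticity, the TAP potential and its force law are exact at leading order in $N$, uniformly in the position. At negative margin, the error in the entropy of a locally dominant pure state is $O(\delta)$ per degree of freedom. At stationary points this error vanishes in the isostatic jamming limit.

Several questions remain. We have not shown that equilibrium states on the satisfiable side reach $\delta\to0$. For $z>1$, our force estimate concerns the relaxed potential (\ref{eq:S}) and not the contact densities of an individual nonconvex state. We do not claim that the exponent $3/4$ is optimal. Finally, the proofs use Gaussian patterns and linear gaps, so sphere packings would need further arguments.

\appendix

\section{Log-concave densities and the one-dimensional problem}

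Marginals and convolutions of log-concave functions are log-concave (Pr\'ekopa's theorem; see Ref.~\cite{BL}). We also use three standard facts.
\begin{itemize}
\item[(L1)] If a centered density is $e^{-\lambda|y|^2/2}$ times a log-concave function, then $\Var U\le\langle|\nabla U|^2\rangle/\lambda$ for smooth $U$ \cite{BL}. Applied to exponential tilts, this gives $\langle e^{v\cdot y}\rangle\le e^{|v|^2/(2\lambda)}$.
\item[(L2)] A centered log-concave density $\rho$ on $\mathbb R^k$ obeys $\sup\rho\le e^k\rho(0)$ \cite{Frad} and $\Var(\log\rho)\le k$ \cite{FMW}. It gives mass at least $1/e$ to each half-space through the origin \cite{Grun,LV}.
\item[(L3)] A log-concave density on $[0,\infty)$ with mean $h$ has increasing hazard rate. Consequently its value at $0$ is at most $1/h$ and its variance is at most $h^2$ \cite{BP}.
\end{itemize}

Stationarity in the definition of $I$ gives $a=\varphi(a-t)/H(a-t)=\nu_t(-t)$ and $I'=-a$. Integrating $\zeta\nu_t'=-\zeta(\zeta+a)\nu_t$ by parts gives $ta=1-V$. The bounds on $V$ follow from (L1) and (L3).

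With $\beta=a-t$ one has $dt/d\beta=-V$, so $I''=1/V-1$ and $\cG=(\varphi/H)'(\beta)$. The function $\varphi/H$ is convex \cite{Samp}, so $\cG$ decreases in $t$. For $t\ge1$ we have $a\le1$, and hence $a\le2\varphi(t-1)$. Thus $\cG$ and $I=\int_t^\infty a$ have Gaussian tails, and in particular $I(\log N)\le\tau$. The continuous function $t^2I''=t^2\cG/V$ tends to $1$ at $t=0$ and to $0$ at infinity, so it is bounded. This proves Eq.~(\ref{eq:I}).

\section{Detailed proof of the lower bound}

To prove Proposition~\ref{pr:low}, we bound a high integer moment of $e^\Psi$ from below. Lemma~\ref{le:lip} makes the fluctuations of $\Psi$ so small that this moment controls its mean. We write $\EE$ for the average over patterns. Related uses of log-concavity to estimate volumes of polyhedra appear in Ref.~\cite{BR}.

\emph{Step 1: replicas with zero sum.} Fix $h$ with all $h_\mu\ge\tau$, fix $\Delta\le1$, and write $\Psi=\Psi(h,1)$. Let $d=\lfloor N^{1/4}\rfloor$ and $n=d+1$. Put $W(y)=e^{-|y|^2/2}\mathbf 1_{K(h)}(y)$ and $W_u=e^{u\cdot y}W$, with $u$ the minimizer in Eq.~(\ref{eq:S}). The tilt cancels in the $n$-fold convolution at the origin. Also $\sup W_u\le e^NW_u(0)=e^N$ by (L2). Hence
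\begin{equation}
W^{*n}(0)=W_u^{*n}(0)\le e^{d\Psi+N}.
\label{eq:conv}
\end{equation}
Let $O$ be an $n\times d$ matrix whose columns are an orthonormal basis of the vectors with zero sum. Parametrize the replicas by $(y^1,\dots,y^n)=XO^T$ with $X\in\mathbb R^{N\times d}$. The vectors $X^TA_\mu$ are independent centered Gaussians with covariance $Q=X^TX/N$. Therefore
\begin{equation}
\EE W^{*n}(0)=n^{-N/2}\int dX\;e^{-N\operatorname{Tr}Q/2}\prod_\mu P_\mu(Q),
\label{eq:ann}
\end{equation}
where $P_\mu(Q)$ is the probability that all components of $O\zeta$ are at least $-h_\mu$, for $\zeta\sim\mathcal N(0,Q)$.

\emph{Step 2: one constraint.} For $Q=\Delta\mathbb I$, the vector $O\zeta/\sqrt\Delta$ is a standard Gaussian conditioned to have zero sum. The tilt in Eq.~(\ref{eq:nu}) again cancels, so
\[
P_\mu(\Delta\mathbb I)=\sqrt{2\pi n}\;e^{-nI(t_\mu)}\,\nu_{t_\mu}^{*n}(0).
\]
The density $\nu_t^{*n}$ is centered and log-concave, with variance at most $n$. Any density with variance at most $n$ has supremum at least $(12n)^{-1/2}$. By (L2), $P_\mu(\Delta\mathbb I)\ge\frac14e^{-nI(t_\mu)}$.

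\emph{Step 3: the integral.} Let $r=\sqrt{d/N}$, and restrict Eq.~(\ref{eq:ann}) to the set $\mathcal X$ where $\Delta\mathbb I\le Q\le(1+9r)\Delta\mathbb I$. Comparing Gaussian densities gives $P_\mu(Q)\ge(1+9r)^{-d/2}P_\mu(\Delta\mathbb I)$ on $\mathcal X$.

To bound the volume of $\mathcal X$, give $X$ independent centered Gaussian entries of variance $\Delta/(1-2r)^2$. The singular values of a standard $N\times d$ Gaussian matrix lie within $2\sqrt d$ of $\sqrt N$ with probability at least $1-2e^{-d/2}$ \cite{FR}. So $\mathcal X$ has probability at least $1/2$. On $\mathcal X$ the density of $X$ is at most $(2\pi e\Delta)^{-Nd/2}e^{2rNd}$. The volume of $\mathcal X$ is therefore at least $\frac12(2\pi e\Delta)^{Nd/2}e^{-2rNd}$. Collecting the factors,
\begin{equation}
\log\EE W^{*n}(0)\ge d\Big[s(h,\Delta)-\frac{N\Delta}2\Big]-\sum_\mu I(t_\mu)-CN(rd+\log n).
\label{eq:ann2}
\end{equation}
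Here $I(t_\mu)\le I(\tau)\le C\log N$.

\emph{Step 4: concentration.} Lemma~\ref{le:lip} gives $L^2\le C\sqrt N$. Gaussian concentration \cite{BLM} states that $\EE e^{v(\Psi-\EE\Psi)}\le e^{v^2L^2/2}$ for real $v$. Taking $v=d$ and using Eqs.~(\ref{eq:conv}) and (\ref{eq:ann2}), we find
\[
\EE\Psi\ge s(h,\Delta)-N\Delta/2-CN^{3/4}\log N\qquad\text{for every }\Delta\le1 .
\]
The same concentration bound shows that $\Psi<\EE\Psi-N^{3/4}\log N$ has probability at most $e^{-cN\log^2N}$.

Let each $h_\mu$ range over the grid $\tau e^{j\tau}$, $j=0,1,\dots$, stopped at its first point above $\log N$. There are at most $N^M$ grid vectors, so a union bound covers all of them with failure probability at most $e^{-N}$. Round an arbitrary $h\ge\tau$ down to the grid. This cannot increase $\Psi$. For $\Delta\le1$ it lowers $s$ by at most $M\tau$, because $|tI'|\le1$ and $I(\log N)\le\tau$. Hence
\begin{equation}
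\Psi(h,1)\ge s(h,\Delta)-N\Delta/2-CN^{3/4}\log N\qquad\text{for all }h\ge\tau .
\label{eq:unif}
\end{equation}
This extends to all $\Delta>0$, since $s-N\Delta/2$ decreases for $\Delta\ge1$.

\emph{Step 5: small gaps and small multipliers.} Rescaling $y$ gives $\Psi(h,\lambda)=\Psi(\sqrt\lambda\,h,1)-\frac N2\log\lambda$. Likewise $s(h,\Delta)=s(\sqrt\lambda\,h,\lambda\Delta)-\frac N2\log\lambda$. Given arbitrary $h,\Delta,\lambda$, set
\[
h'_\mu=\max(h_\mu,\sqrt{\tau\Delta}),\qquad \lambda'=\max(\lambda,\tau/\Delta).
\]
Then $\sqrt{\lambda'}\,h'_\mu\ge\tau$, and Eq.~(\ref{eq:unif}) gives
\[
\Psi(h',\lambda')+\lambda'N\Delta/2\ge s(h',\Delta)-CN^{3/4}\log N .
\]
Since $\Psi$ decreases in $\lambda$, Eq.~(\ref{eq:log}) gives
\[
\Psi(h,\lambda)+\frac{\lambda N\Delta}2\ge\Psi(h',\lambda')+\frac{\lambda'N\Delta}2-\frac{\tau N}2-\sum_\mu\log\frac{h'_\mu}{h_\mu}.
\]
Finally, $-I'(t)\ge1/t-t$ implies
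\[
s(h',\Delta)\ge s(h,\Delta)+\sum_\mu\log\frac{h'_\mu}{h_\mu}-\frac{M\tau}2 .
\]
When these three inequalities are combined, the logarithms cancel. Taking the infimum over $\lambda$ proves Proposition~\ref{pr:low}. \qed

\section{Detailed proof of the upper bound}

We prove Proposition~\ref{pr:up}. Rescaling $y$ and $h$ leaves $A$ unchanged, so we may take $\Delta=1$.

\emph{Step 1: an event independent of the state.} Fix $n\le N$. For an integer $k\ge1$, let $t_{(k)}$ solve $I(t_{(k)})=k/n$, and put $\psi_k=\nu_{t_{(k)}}/\varphi$. Put $\psi_0=1$, which corresponds to $t=\infty$ and $a=0$. For $Y=(y^1,\dots,y^n)$, let $q_1,\dots,q_n$ be the eigenvalues of $Q=Y^TY/N$, and set
\[
D(Y)=\frac12\sum_{i:\,q_i<1}\log(1/q_i).
\]
We claim that, for invertible $Q$,
\begin{equation}
\EE\prod_{j=1}^n\psi_k(A_\mu\cdot y^j)\le e^{D(Y)} .
\label{eq:row}
\end{equation}
With $\nu=\psi_k\varphi$, the left side equals
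\[
(\det Q)^{-1/2}\int e^{\zeta\cdot(\mathbb I-Q^{-1})\zeta/2}\,d\nu^{\otimes n}(\zeta).
\]
Replace $\mathbb I-Q^{-1}$ by its positive part $T$, which only increases the integral. Linearize the quadratic form with an auxiliary Gaussian vector and apply (L1). The integral is then at most $\det(\mathbb I-T)^{-1/2}=\prod_{q_i>1}q_i^{1/2}$, which proves Eq.~(\ref{eq:row}).

For $\mathbf k=(k_1,\dots,k_M)$, define
\[
\Lambda=\frac1n\sum_\mu k_\mu,\qquad
J(Y)=\sum_{\mu,j}\log\psi_{k_\mu}(A_\mu\cdot y^j),\qquad U=J-MD .
\]
Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$. By Eq.~(\ref{eq:row}) and the independence of the rows, $\EE\int e^Ud\gamma^{\otimes n}\le1$. Note that $\sum_{k\ge0}e^{-k/n}\le2n$. Markov's inequality and a union bound then show that, with probability at least $1-Ne^{-2N}$,
\begin{equation}
\int e^Ud\gamma^{\otimes n}\le e^{\Lambda+2N}(2n)^M\qquad\text{for all }\mathbf k\text{ and all }n\le N .
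\label{eq:event}
\end{equation}

\emph{Step 2: a pure density.} Given $h,\varepsilon,\rho$, choose $n=\lceil\varepsilon^{-2/3}\rceil$ and $k_\mu=\lfloor nI(h_\mu)\rfloor$. Then $t_{(k_\mu)}\ge h_\mu$ and $N\ell-M/n\le\Lambda\le N\ell$. Write $a_\mu=a(t_{(k_\mu)})$. On the support of $\rho^{\otimes n}$,
\[
J=n\Lambda-\sum_{\mu,j}a_\mu A_\mu\cdot y^j .
\]
Since $\rho$ is centered, $\langle J\rangle=n\Lambda$. Since $-a_\mu A_\mu\cdot y^j\le a_\mu h_\mu\le1$, we also have $J\le n(\Lambda+M)$.

Purity gives $\langle\operatorname{Tr}(Q-\mathbb I)^2\rangle\le n^2\varepsilon^2$. The event $\mathcal A=\{Q\ge\mathbb I/2\}$ therefore fails with probability at most $4n^2\varepsilon^2$. On $\mathcal A$ we have $D\le\sum_i|q_i-1|$, so $\langle D\mathbf 1_{\mathcal A}\rangle\le n^{3/2}\varepsilon$.

Let $R=\int\rho\log(\rho/\gamma)$ be the relative entropy. The Gibbs variational inequality, applied to $U\mathbf 1_{\mathcal A}$, and Eq.~(\ref{eq:event}) give
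\begin{align*}
nR&\ge\langle U\mathbf 1_{\mathcal A}\rangle-\log\Big(1+\int e^Ud\gamma^{\otimes n}\Big)\\
&\ge n\Lambda-4n^3\varepsilon^2(\Lambda+M)-Mn^{3/2}\varepsilon-\Lambda-M\log(2n)-3N .
\end{align*}
Each of $1/n$, $n^2\varepsilon^2$ and $\sqrt n\,\varepsilon$ is at most $4\varepsilon^{2/3}$. Thus $R\ge N\ell-CN\varepsilon^{2/3}[\log(2/\varepsilon)+\ell]$. Since $\Ent\rho\le\frac N2\log(2\pi e)-R$, the proposition follows. \qed

\section{Detailed proof of the bounds on the sphere}

We work on the events of Propositions~\ref{pr:low} and \ref{pr:up}.

\emph{Part (a).} Draw $x$ from $\varrho$ and, independently, $r\in[0,1]$ with density $Nr^{N-1}$. The vector $y=r(x-m)$ is centered, lies in $K(h)$, and has $\langle|y|^2\rangle\le N\Delta$. The map $(x,r)\mapsto y$ is injective for $r>0$, with Jacobian
\[
r^{N-1}\,\frac{x\cdot(x-m)}{\sqrt N}\ge r^{N-1}\,\frac{\sqrt N\Delta}2 .
\]
The entropy of $y$ is therefore at least $\Ent\varrho-\log(2\sqrt N/\Delta)$. It is at most $S(h,\Delta)$, and Theorem~\ref{th:main} gives the first bound. If $\varrho$ is $\varepsilon$-pure, then $y$ is $(\varepsilon+3/N)$-pure at scale $\Delta$, because $\langle(1-r^2)^2\rangle\le8/N^2$. Proposition~\ref{pr:up} gives the second bound.

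\emph{Part (b).} We first move $m$ just outside the sphere while keeping all gaps positive. We use the robust null space property of Gaussian matrices (Ref.~\cite{FR}, Theorems 6.13 and 9.2). With probability at least $1-e^{-cN}$, every set $B$ of at most $c_1N$ constraints and every $v\in\mathbb R^M$ satisfy
\[
\sum_{\mu\in B}|v_\mu|\le\sum_{\mu\notin B}|v_\mu|+C_1\sqrt{|B|}\;|A^Tv| ,
\]
where $|B|$ is the cardinality of $B$. Let $b_\mu=1$ on $B$ and $b_\mu=-1$ elsewhere. By the minimax theorem, with $v$ ranging over probability vectors,
\[
\max_{|w|\le C_1\sqrt{|B|}}\ \min_v\ v\cdot(Aw-b)=\min_v\Big[C_1\sqrt{|B|}\,|A^Tv|-v\cdot b\Big]\ge0 .
\]
So some $w$ with $|w|\le C_1\sqrt{|B|}$ has $Aw\ge b$. This is a form of the dual certificate of compressed sensing \cite{CT}.

Take $B=\{\mu:h_\mu\le8|\sigma|\Delta\}$, for which $|B|\le8|\sigma|\delta N$. If $\delta\le c$ with $c$ small, then $\Delta\le1/10$, $|B|\le c_1N$ and $2|\sigma||w|\le\sqrt N$. Define
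\[
m'=(1+2\Delta)m+2|\sigma|\Delta\,w .
\]
Since $(1+2\Delta)\sqrt{1-\Delta}\ge1+\Delta$, we have $|m'|\ge\sqrt N$. Also $|m'-m|\le3\Delta\sqrt N$. The new gaps are
\[
h'_\mu=(1+2\Delta)h_\mu+2|\sigma|\Delta\,(A_\mu\cdot w-1).
\]
On $B$ they are at least $h_\mu$. Elsewhere they are at least $h_\mu-4|\sigma|\Delta\ge h_\mu/2$. In both cases $\log(h_\mu/h'_\mu)\le8|\sigma|\Delta/h_\mu$. Lemma~\ref{le:lip} gives $S(h',\Delta)\ge S(h,\Delta)-8|\sigma|\delta N$, and $\ell$ increases by at most $\alpha\log2$.

Let $\rho$ be the density of Lemma~\ref{le:pure} for $(h',\Delta)$. By Theorem~\ref{th:main},
\begin{equation}
\Ent\rho\ge s^*(h,\Delta)-CN\delta-C\cE .
\label{eq:rho}
\end{equation}
Consider the set $\mathcal Y$ of points $y\in K(h')$ with
\[
0\le m'\cdot y\le10\sqrt{N/\tau},\qquad |y|^2\le9N\Delta,\qquad \log\rho(y)\le-\Ent\rho+5\sqrt N .
\]
By (L1), $\Var(m'\cdot y)\le4N/\tau$. Using (L2) and the inequalities of Chebyshev and Markov,
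\[
\rho(\mathcal Y)\ge\frac1e-\frac1{25}-\frac19-\frac1{25}>\frac16 .
\]
Hence $\operatorname{vol}\mathcal Y\ge\frac16\exp(\Ent\rho-5\sqrt N)$.

For $y\in\mathcal Y$, the point $x=m'+y$ satisfies all the constraints, and
\[
N\le|x|^2\le R_0^2:=N+CN\Delta+CN^{5/8}.
\]
Because $\sigma<0$ and $|x|\ge\sqrt N$, the projection $\hat x=\sqrt N\,x/|x|$ also satisfies the constraints. Projection onto the ball is a contraction that fixes $m$, so $|\hat x-m|\le|x-m|\le4\sqrt{N\Delta}$. Thus $m'+\mathcal Y$ lies in the cone over $\Omega(m)$, cut at radius $R_0$. It follows that
\[
\operatorname{vol}\mathcal Y\le(R_0^2/N)^{N/2}\,|\Omega(m)|\le e^{(R_0^2-N)/2}\,|\Omega(m)| .
\]
Together with Eq.~(\ref{eq:rho}) and $\Delta\le\delta$, this proves (b). \qed

\end{document}
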